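# A short proof that QK4.3 and QS4.3 are undecidable with two variables and one monadic letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybakov and Shkatov proved that QK4.3, QS4.3 and some related predicate modal logics are $\Sigma^0_1$-complete in the language with two individual variables, one monadic predicate letter and one proposition letter. We give a short direct proof, using one sentence with four conjuncts and one explicit model. The proof makes no use of linear orders. It also gives a stronger result: the proposition letter is unnecessary, and the lower bound holds for every logic between QK and QS5.

## 1. Introduction

Formulas contain no equality, constants or function symbols. QK is the least normal predicate modal logic over classical predicate logic. We write $L\oplus\varphi$ for the closure of $L\cup\{\varphi\}$ under modus ponens, generalization, necessitation and predicate substitution. Put

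$$
\begin{aligned}
\mathbf{QK4}&=\mathbf{QK}\oplus(\Box p\to\Box\Box p),\\
\mathbf{QK4.3}&=\mathbf{QK4}\oplus\big(\Box(p\wedge\Box p\to q)\vee\Box(q\wedge\Box q\to p)\big),\\
\mathbf{QS4.3}&=\mathbf{QK4}\oplus(\Box p\to p)\oplus\big(\Box(\Box p\to q)\vee\Box(\Box q\to p)\big),\\
\mathbf{QK4.3.D.X}&=\mathbf{QK4.3}\oplus\Diamond\top\oplus(\Box\Box p\to\Box p).
\end{aligned}
$$

Let $\mathit{bf}$ be the Barcan formula $\forall x\,\Box P(x)\to\Box\forall x\,P(x)$.

### Previous results

Kripke [8] proved that monadic modal predicate logic is undecidable. Kontchakov, Kurucz and Zakharyaschev [7] showed that, for the standard logics, two variables suffice if arbitrarily many monadic letters are allowed.

With a single monadic letter, undecidability was known with three variables for sublogics of QS5 (see [14]). With two variables it was known for sublogics of QGL, QGrz and QKTB [11]; see [10] for a recent account. The latter result covers neither QK4.3 nor QS4.3.

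For these logics, the best result we know is the theorem of Rybakov and Shkatov [13, Theorems 1–3], whose construction is given in detail in [12].

**Theorem A (Rybakov–Shkatov).** *In the language with two individual variables, one monadic predicate letter and one proposition letter:*

1. *every logic in the intervals $[\mathbf{QK4.3},\ \mathbf{QK4.3.D.X}\oplus\mathit{bf}]$ and $[\mathbf{QS4.3},\ \mathbf{QS4.3}\oplus\mathit{bf}]$ is $\Sigma^0_1$-hard;*
2. *QK4.3, QS4.3 and QK4.3.D.X, each with or without $\mathit{bf}$, are $\Sigma^0_1$-complete.*

### What is new

We give a simpler proof of Theorem A by proving the following statement. To our knowledge it is new for the logics of Theorem A and for QS5.

**Theorem B.** *Every set of formulas $L$ with $\mathbf{QK}\subseteq L\subseteq\mathbf{QS5}$ is $\Sigma^0_1$-hard in the language with two individual variables, one monadic predicate letter and no other letters.*

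The proof has two ideas.

- One world holds both the $j$th row and the $j$th column of a tiling. All matching conditions are then checked inside single worlds, so the order of the worlds is irrelevant.
- Each individual is replaced by a finite stack of individuals. Its state at a world is the height to which the letter $P$ fills that stack.

Section 6 compares this with the earlier proof and credits the devices we borrow.

## 2. Standard facts

We use the usual Kripke models with expanding domains. Each world $w$ has a nonempty domain $D_w$, over which the quantifiers at $w$ range, and $D_w\subseteq D_v$ whenever $w$ sees $v$.

Call a model *universal* if its domain is constant and every world sees every world. We use the semantic description of **QS5** as the set of formulas true throughout all universal models.

A *tiling system* $\mathcal T=(T,t_0,H,V)$ consists of a finite set $T$, an element $t_0\in T$ and relations $H,V\subseteq T\times T$. A *tiling* is a map $\tau:\mathbb N\times\mathbb N\to T$ such that, for all $i,j$,

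$$
\tau(0,0)=t_0,\qquad \big(\tau(i,j),\tau(i+1,j)\big)\in H,\qquad \big(\tau(i,j),\tau(i,j+1)\big)\in V.
$$

We rely on only two textbook facts.

**Fact 1** ([15]; [9, §5.6]). The set of tiling systems that have no tiling is $\Sigma^0_1$-hard.

This is the elementary tiling problem with a prescribed corner tile, in which successive rows encode successive configurations of a Turing machine.

**Fact 2** (soundness and completeness; [3, Chapters 3 and 6], see also [5]). The formulas valid on a class of Kripke frames with domains include QK and are closed under the four rules above. Every sentence true throughout all Kripke models belongs to QK.

All formulas in the reduction use only the variables $x$ and $y$. If $\varphi(x)$ has only $x$ free, then $\varphi(y)$ denotes the result of interchanging $x$ and $y$ everywhere in it, including bound occurrences. Thus $\varphi(y)$ says of $y$ what $\varphi(x)$ says of $x$. An empty disjunction is $\bot$ and an empty conjunction is $\top$.

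## 3. The sentence

Fix a tiling system $\mathcal T$. For now, let $M(x)$, $R_t(x)$ and $C_t(x)$, for $t\in T$, be **arbitrary** formulas with only $x$ free. We choose them in Section 4.

The intended reading, at world number $j$ and for individual number $i$, is as follows: $M$ says $i=j$, the row formula $R_t$ says $\tau(i,j)=t$, and the column formula $C_t$ says $\tau(j,i)=t$.

Let $A$ be the conjunction of these four sentences:

$$
\begin{aligned}
A_0:\quad&\exists x\,\Diamond\big(M(x)\wedge R_{t_0}(x)\big),\\[2pt]
A_1:\quad&\forall x\,\Diamond M(x),\\[2pt]
A_2:\quad&\forall x\,\exists y\,\Box\Big((\exists x\,M(x))\to
\bigvee_{(s,t)\in H}\big(R_s(x)\wedge R_t(y)\big)\ \wedge
\bigvee_{(s,t)\in V}\big(C_s(x)\wedge C_t(y)\big)\Big),\\[2pt]
A_3:\quad&\forall x\,\forall y\bigwedge_{s\ne t}\neg\Big(\Diamond\big(R_s(x)\wedge M(y)\big)\wedge\Diamond\big(M(x)\wedge C_t(y)\big)\Big).
\end{aligned}
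$$

Here $A_2$ says that tiles match along rows and columns, and $A_3$ says that a row and a column agree where they cross.

**Lemma 1.** *If $A$ is true at some world of some Kripke model, then $\mathcal T$ has a tiling.*

*Proof.* Let $w\models A$. Make the following choices.

- By $A_0$, choose $a_0\in D_w$ and a successor $w_0$ of $w$ with $w_0\models M(a_0)\wedge R_{t_0}(a_0)$.
- Given $a_i$, let $a_{i+1}\in D_w$ be a witness for $y$ in $A_2$ when $x=a_i$.
- By $A_1$, choose for each $j\ge1$ a successor $w_j$ of $w$ with $w_j\models M(a_j)$.

Domains expand, so every $a_i$ lies in the domain of every $w_j$. In particular, every $w_j$ satisfies $\exists x\,M(x)$. Hence $A_2$ gives, for all $i,j$,

$$
w_j\models R_s(a_i)\wedge R_t(a_{i+1})\quad\text{for some }(s,t)\in H, \tag{1}
$$

$$
w_i\models C_s(a_j)\wedge C_t(a_{j+1})\quad\text{for some }(s,t)\in V. \tag{2}
$$

So the two sets

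$$
\{s\in T: w_j\models R_s(a_i)\}\qquad\text{and}\qquad\{t\in T: w_i\models C_t(a_j)\}
$$

are nonempty. Take $s$ in the first and $t$ in the second. For $x=a_i$ and $y=a_j$, the worlds $w_j$ and $w_i$ witness the two diamonds in $A_3$, which forces $s=t$. Both sets are therefore the same singleton. Call its element $\tau(i,j)$.

Now (1) and (2) are the horizontal and vertical conditions on $\tau$, and $\tau(0,0)=t_0$ by the choice of $a_0$ and $w_0$. ∎

## 4. One letter suffices

Let $n=2|T|^2$. Fix a bijection $(s,t,b)\mapsto\langle s,t,b\rangle$ from $T\times T\times\{0,1\}$ onto $\{1,\dots,n\}$, say the lexicographic one. From a single monadic letter $P$, define

$$
\begin{aligned}
x\preceq y&:=\Box\big(P(y)\to P(x)\big),\\
x\prec y&:=(x\preceq y)\wedge\neg(y\preceq x),\\
G_0(x)&:=P(x),\\
G_{m+1}(x)&:=\exists y\,\big(x\prec y\wedge G_m(y)\big),\\
F_m(x)&:=\exists y\,\big(y\preceq x\wedge G_m(y)\big),\\
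E_m(x)&:=F_{m-1}(x)\wedge\neg F_m(x)\qquad(1\le m\le n).
\end{aligned}
$$

In the model below, $E_m(x)$ says that the stack containing $x$ is filled to height exactly $m$. The formulas we use in $A$ read off the three components of that height:

$$
\begin{aligned}
R_s(x)&:=\bigvee_{t,b}E_{\langle s,t,b\rangle}(x),\\
C_t(x)&:=\bigvee_{s,b}E_{\langle s,t,b\rangle}(x),\\
M(x)&:=\big(\forall y\,F_0(y)\big)\wedge\bigvee_{s,t}E_{\langle s,t,1\rangle}(x).
\end{aligned}
$$

Let $A_{\mathcal T}$ be the sentence $A$ with these choices. It is computable from $\mathcal T$, and it contains only the letter $P$ and the variables $x,y$.

**Lemma 2.** *If $\mathcal T$ has a tiling, then $A_{\mathcal T}$ is true in some universal model.*

*Proof.* Let $\tau$ be a tiling.

**The model.** The domain is $\mathbb N\times\{1,\dots,n\}$. We call $(i,k)$ the $k$th element of *stack* $i$. The worlds are the following height functions $h:\mathbb N\to\{0,\dots,n\}$:

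- the *main* worlds $h_j$, for $j\in\mathbb N$, given by
$$h_j(i)=\big\langle\tau(i,j),\,\tau(j,i),\,\delta_{ij}\big\rangle,$$
where $\delta_{ij}$ is $1$ if $i=j$ and $0$ otherwise;
- the *auxiliary* worlds, which are all the functions that are nonzero at exactly one argument.

Every world sees every world, and

$$
h\models P(i,k)\iff k\le h(i).
$$

**What the formulas say.** At every world,

$$
(i,k)\preceq(j,l)\iff i=j\text{ and }k\le l.
$$

The implication from right to left is immediate. For the converse, take the auxiliary world $h$ with $h(j)=l$. There $P(j,l)$ holds, so $P(i,k)$ holds too, which forces $i=j$ and $k\le l$. It follows that $(i,k)\prec(j,l)$ holds exactly when $i=j$ and $k<l$.

Next, at every world $h$,

$$
\begin{aligned}
h\models G_m(i,k)&\iff k+m\le h(i),\\
h\models F_m(i,k)&\iff m<h(i),\\
h\models E_m(i,k)&\iff m=h(i).
\end{aligned}
$$

The first line follows by induction on $m$: since $h(i)\le n$, some $l$ with $k<l\le n$ satisfies $l+m\le h(i)$ exactly when $k+1+m\le h(i)$. The second holds because some $l$ with $1\le l\le k$ satisfies $l+m\le h(i)$ exactly when $l=1$ does. The third follows from the second.

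In particular, $\forall y\,F_0(y)$ says that $h$ has no zero, so it holds exactly at the main worlds. Therefore

$$
h\models M(i,k)\iff h=h_i, \tag{3}
$$

$$
h_j\models R_s(i,k)\iff s=\tau(i,j),\qquad\quad h_j\models C_t(i,k)\iff t=\tau(j,i). \tag{4}
$$

**The four conjuncts.** We check each at an arbitrary world, using (3) and (4).

- For $A_0$, take $x=(0,1)$ and the world $h_0$.
- For $A_1$, given $x=(i,k)$, take the world $h_i$.
- For $A_2$, given $x=(i,k)$, take $y=(i+1,1)$. A world satisfying $\exists x\,M(x)$ is some $h_j$. There the two disjunctions are witnessed by $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(j,i),\tau(j,i+1))\in V$.
- For $A_3$, let $x=(i,k)$ and $y=(j,l)$. The first diamond can be witnessed only by $h_j$, and then $s=\tau(i,j)$. The second can be witnessed only by $h_i$, and then $t=\tau(i,j)$. So they cannot both hold when $s\ne t$. ∎

## 5. Proofs of the theorems

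*Proof of Theorem B.* If $\mathcal T$ has no tiling, then $\neg A_{\mathcal T}$ is true throughout all Kripke models, by Lemma 1. By Fact 2, $\neg A_{\mathcal T}\in\mathbf{QK}\subseteq L$.

If $\mathcal T$ has a tiling, then $\neg A_{\mathcal T}\notin\mathbf{QS5}$ by Lemma 2, so $\neg A_{\mathcal T}\notin L$. Thus

$$
\mathcal T\text{ has no tiling}\iff\neg A_{\mathcal T}\in L,
$$

and Fact 1 completes the proof. ∎

*Proof of Theorem A.* All the axioms listed in Section 1 hold in universal models, where $\Box p$ just says that $p$ is true everywhere.

- This is clear for $\Box p\to p$, $\Diamond\top$, $\Box p\to\Box\Box p$ and $\Box\Box p\to\Box p$.
- In each of the two linearity axioms, the second disjunct holds if $p$ is true everywhere, and the first holds otherwise.
- The Barcan formula holds because the domain is constant.

By Fact 2, both intervals in part 1 therefore lie between QK and QS5. Theorem B gives part 1, even without the proposition letter.

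The six logics of part 2 lie in these intervals. They are recursively axiomatized by definition, so their fragments are recursively enumerable, and hence $\Sigma^0_1$-complete. This too holds with or without the proposition letter. ∎

## 6. Comparison and credits

The proof in [12, 13] lays the rows of a tiling out in order along a linear frame. It imitates a "next" operator by alternating a proposition letter, and proves that the marks of worlds are unique and occur in the right order. Two further reductions remove a binary letter and then all but one of the monadic letters. The argument is then adapted from discrete to dense frames. The proof described in [13] also invokes Berger's theorem on the unconstrained tiling problem [1] and Corsi's completeness theorems for the linear logics [2]. The construction of [12] additionally gives $\Pi^1_1$-hardness for the logics of the natural numbers, which is not part of Theorem A and is not claimed here.

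The present proof needs none of those steps. Lemma 1 only chooses witnesses, which need not be distinct or ordered. It holds for arbitrary $M$, $R_t$ and $C_t$, so the one-letter formulas have to be evaluated in just one model. That model serves the reflexive, irreflexive, dense and constant-domain cases at once. The only completeness theorem used is the one for QK, and the only undecidable problem used is the elementary tiling problem.

Several devices are borrowed.

- Reading $\Diamond(R(x)\wedge M(y))$ as a binary relation is Kripke's trick [8].
- The formula $\forall x\,\Diamond M(x)$, which lets a world stand in for a third variable, appears in [7]. Worlds serve as rows of a tiling in [4, 12].
- Using one successor relation for both directions of the grid goes back to the classical $\forall\exists\forall$ reduction [6].
- Separating main from auxiliary worlds by a universal sentence is done in [11].
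- Counting along a chain by reusing two variables is folklore.

Our contribution is the order-free sentence of Section 3 and the stack encoding of Section 4.

## References

1. R. Berger. *The undecidability of the domino problem.* Memoirs of the AMS 66, 1966.
2. G. Corsi. Quantified modal logics of positive rational numbers and some related systems. *Notre Dame Journal of Formal Logic* 34 (1993), 263–283.
3. D. Gabbay, V. Shehtman, D. Skvortsov. *Quantification in Nonclassical Logic*, Vol. 1. Elsevier, 2009.
4. I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Annals of Pure and Applied Logic* 106 (2000), 85–134.
5. G. E. Hughes, M. J. Cresswell. *A New Introduction to Modal Logic.* Routledge, 1996.
6. A. S. Kahr, E. F. Moore, H. Wang. Entscheidungsproblem reduced to the ∀∃∀ case. *Proceedings of the National Academy of Sciences USA* 48 (1962), 365–377.
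7. R. Kontchakov, A. Kurucz, M. Zakharyaschev. Undecidability of first-order intuitionistic and modal logics with two variables. *Bulletin of Symbolic Logic* 11 (2005), 428–438.
8. S. Kripke. The undecidability of monadic modal quantification theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 8 (1962), 113–116.
9. H. R. Lewis, C. H. Papadimitriou. *Elements of the Theory of Computation*, 2nd ed. Prentice Hall, 1998.
10. M. Rybakov. *Modelling of logical systems by means of their fragments* (in Russian). Doctoral dissertation, 2025. arXiv:2512.23509.
11. M. Rybakov, D. Shkatov. Undecidability of first-order modal and intuitionistic logics with two variables and one monadic predicate letter. *Studia Logica* 107 (2019), 695–717. Corrected version: arXiv:1706.05060.
12. M. Rybakov, D. Shkatov. Algorithmic properties of first-order modal logics of linear Kripke frames in restricted languages. *Journal of Logic and Computation* 31 (2021), doi:10.1093/logcom/exab030. arXiv:2105.11811.
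13. M. Rybakov, D. Shkatov. Algorithmic properties of QK4.3 and QS4.3. arXiv:2307.02800, 2023.
14. M. Rybakov, D. Shkatov. The Kripke trick and decidability of monadic fragments of modal and superintuitionistic predicate logics (in Russian). arXiv:2307.02805, 2023.
15. H. Wang. Dominoes and the AEA case of the decision problem. In *Proceedings of the Symposium on Mathematical Theory of Automata*, Polytechnic Press, 1963, 23–55.
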